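# Long-Lived Hilbert Space Fragments in Kogut–Susskind Lattice Gauge Theories at Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hilbert space fragmentation lets an isolated quantum system retain local memory of its initial state. Kogut–Susskind lattice gauge theories have been argued to fragment at large electric field $\mathcal E$, with corrections of order $1/\mathcal E$. Here we prove that, for a family of fragments whose number is exponential in the volume, the corrections can be reduced to $\exp(-c\sqrt{\mathcal E}\ln\mathcal E)$. The bound is uniform in the volume and holds at every fixed coupling, for untruncated U(1) and SU($N_c$) theories in two or more spatial dimensions, with or without fermions. We also prove that every finite island of large fields in a low-energy environment survives for a stretched-exponential time. An exact example shows that a large Casimir alone does not freeze a link.

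***Introduction.—*** An isolated interacting system usually loses all local information about its initial state, apart from its conserved densities. Hilbert space fragmentation (HSF) is an exception: the dynamics splits into exponentially many sectors that ordinary symmetries do not distinguish [1,2]. In many models these sectors belong to an effective Hamiltonian [3,4], and the physical question is how long they last. Prethermalization theorems protect an emergent charge for very long times [5,6]. They do not in general protect individual fragments, which can mix at a finite order of perturbation theory. Fragments that survive to all orders have been constructed in specially designed loop models [7].

Lattice gauge theories (LGTs) show fragmentation in several regimes [8–10]. Ciavarella, Bauer, and Halimeh [11] proposed that it is generic in Kogut–Susskind (KS) theories. Their effective Hamiltonian freezes every link whose Casimir exceeds $\mathcal E^2$, and they estimate its error as $O(1/\mathcal E)$ from the second order of a Schrieffer–Wolff expansion. This picture has since been used for perturbative estimates of truncation errors [12].

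The related rigorous results address different questions. Electric fields are known to grow at most linearly in time [13], and large fields are improbable in low-energy states of the pure U(1) theory [14]. Results to all polynomial orders exist for transport in hot bosonic lattices [15], and for energy growth with finitely many degrees of freedom on compact Lie groups [16]. We know of no earlier proof of a long, volume-independent lifetime for the large-field fragments of KS theories.

In this Letter we prove two such results. Theorem 1 gives exponentially many fragments that are decoupled up to a stretched-exponentially small error. Theorem 2 treats arbitrary large fields on finitely many links while the rest of the lattice remains dynamical. Both adapt Lochak's idea from classical mechanics, which combines averaging near a periodic orbit with convexity of the energy [17,18]. We then apply the theorems to U(1) and SU($N_c$) LGTs. The theorems are proved in the Supplemental Material.

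***The Kogut–Susskind Hamiltonian.—*** Let $G$ be a compact connected Lie group of rank $r\ge1$. The lattice is a box in $\mathbb Z^d$ or a torus with even sides of length at least four, and it has $\mathcal V$ sites. The Hamiltonian is

$$
H=\frac{g^2}{2}\sum_\ell E_\ell^2-\frac1{2g^2}\sum_{\text{plaq}}(\Box+\Box^\dagger)+H_K+H_M .\tag{1}
$$

Here $H_K$ and $H_M$ are the hopping and mass terms of staggered fermions of mass $m$, which may be absent. The parallel transporters are in a representation $F$. We work on the full space $\bigotimes_\ell L^2(G)\otimes\text{Fock}$. All the operators we construct are gauge invariant, so the results restrict to the physical subspace.

Let $\lambda_\ell$ be the highest weight on link $\ell$, and let $\rho$ be half the sum of the positive roots. We call

$$p_\ell=\lambda_\ell+\rho$$

the *label* of the link. Its Casimir is $|p_\ell|^2-|\rho|^2$. For U(1) the label is the electric field, and for spin $J$ of SU(2) it is $2J+1$.

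Let $\mathbb L$ be the lattice generated by $\rho$ and the weights of $G$. We assume that the inner product is integer valued on $\mathbb L$. For U(1) and for simple groups this is only a choice of normalization. After changing the unit of energy and adding a constant,

$$
H=H_E+V,\qquad H_E=\sum_\ell|p_\ell|^2,\qquad V=\sum_XV_X ,\tag{2}
$$

where $V_X$ runs over the Hermitian plaquette, hopping, and mass terms. These terms are uniformly bounded, but they need not be small.

Tensoring with $F$ shifts a highest weight by a weight of $F$. The changes $v=p'-p$ that one $V_X$ can produce are therefore among the following *elementary moves*:

- A hopping term gives $v_\ell=\pm\eta$ on one link, where $\eta$ is a weight of $F$.
- A plaquette term gives $\pm(\eta_1,\eta_2,-\eta_3,-\eta_4)$ on its four links, where each $\eta_i$ is a weight of $F$.

Throughout, $C$, $c$, and $N_0$ are positive constants that depend only on $G$, $F$, $d$, $g$, and the fermion masses and flavors. They do not depend on the volume or on the labels.

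***Fragmentation in KS Hamiltonians.—*** Fix a large integer $N$. A *pattern* assigns $\kappa_\ell\in\mathbb L$ to each link so that $N\kappa_\ell$ is a label. The pattern is *detuned* if

$$
\sum_\ell\langle\kappa_\ell,v_\ell\rangle\neq0\quad\text{for every elementary move }v.\tag{3}
$$

This condition concerns single moves only. Combinations of two or more moves are unrestricted.

Let $P_\kappa$ project onto the states with $p_\ell=N\kappa_\ell$ on every link and with every site in a ground state of its mass term. For $m=0$ the fermions are unrestricted. The way the representations combine at the vertices is always unrestricted.

**Theorem 1.** *For every integer $N\ge N_0$ and every lattice, there are a gauge-invariant unitary $\mathcal U$ and a gauge-invariant decomposition $H=H_{\rm eff}+R$ with the following properties.*

*(i) $H_{\rm eff}$ commutes with $\mathcal U^\dagger P_\kappa\,\mathcal U$ for every detuned pattern $\kappa$.*

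*(ii) $R$ is a sum of terms $R_\gamma$ with supports $X_\gamma$, and for every site or link $x$,*

$$
\sum_{\gamma:\,x\in X_\gamma}e^{c\,\mathrm{diam}X_\gamma}\|R_\gamma\|\le N^{-c\sqrt N}.\tag{4}
$$

*(iii) If $O$ is fermion-even, supported on a set $X_0$, and $\|O\|\le1$, then $\|\mathcal UO\,\mathcal U^\dagger-O\|\le C|X_0|/N$ and*

$$
\|e^{iHt}Oe^{-iHt}-e^{iH_{\rm eff}t}Oe^{-iH_{\rm eff}t}\|\le C|X_0|^2|t|(1+|t|)^dN^{-c\sqrt N}.\tag{5}
$$

*Consequently, for every detuned $\kappa$, every initial state in the fragment $\mathcal U^\dagger\,\mathrm{Ran}\,P_\kappa$, and every link,*

$$
\mathrm{Prob}_t\,(p_\ell\neq N\kappa_\ell)\le \frac{C}{N^2}+C|t|(1+|t|)^dN^{-c\sqrt N}.\tag{6}
$$

Each link thus keeps its exact representation, with probability close to one, for a time $\exp(c\sqrt N\ln N)$.

To see the mechanism, write $p_\ell=N\kappa_\ell+\delta_\ell$. Up to a constant,

$$
H_E=NQ+M,\qquad Q=2\sum_\ell\langle\kappa_\ell,p_\ell\rangle\in\mathbb Z,\qquad M=\sum_\ell|\delta_\ell|^2 .\tag{7}
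$$

A process that changes $Q$ changes $NQ$ by at least $N$. Starting from the pattern, $M$ can compensate for this only after order $\sqrt N$ moves. A process that preserves $Q$ but changes some label raises $M$, because the pattern is the unique minimum of $M$. One emergent charge, together with the convexity of the Casimir, therefore pins all the links.

The second theorem needs no detuning. Let $I$ be a set of $n\ge1$ links, which we call an *island*. Let $H_{\rm ext}$ be the sum of the terms of (2) that act on no link of $I$. Let $E_{\rm ext}$ be its lowest eigenvalue without imposing Gauss's law. For target values $y_\ell$, define

$$
K_y=\sum_{\ell\in I}|p_\ell-y_\ell|^2+(H_{\rm ext}-E_{\rm ext}).\tag{8}
$$

The two parts commute and are nonnegative. Thus $K_y\le s^2$ means that the island labels are within $s$ of their targets and that the exterior has excitation energy at most $s^2$. We write $\mathbf 1(\cdot)$ for spectral projectors.

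**Theorem 2.** *(a) Let $y_\ell=N\kappa_\ell$ with arbitrary $\kappa_\ell\in\mathbb L$ and real $N\ge N_0$. Suppose that $n\le cN$ and $\sqrt N\le s\le cN$. Every unit vector $\psi$ in the range of $\mathbf 1(K_y\le s^2/128)$ satisfies*

$$
\|\mathbf 1(K_y>s^2)\,e^{-iHt}\psi\|\le \frac{Cn}{N}+|t|\,N^{-cN/s}.\tag{9}
$$

*(b) Let the unit vector $\psi$ have arbitrary labels $p^0_\ell$ on $I$. Put $\mathcal E=\max_\ell|p_\ell^0|$ and $\alpha=1/(rn+1)$, and suppose that $\psi$ lies in the range of $\mathbf 1(H_{\rm ext}-E_{\rm ext}\le\mathcal E^{2\alpha})$. For $\mathcal E\ge C_n$,*

$$
\Big\|\mathbf 1\Big(\max_{\ell\in I}|p_\ell-p^0_\ell|>C_n\mathcal E^{1-\alpha}\Big)e^{-iHt}\psi\Big\|\le C_n\mathcal E^{-2\alpha}+|t|\,e^{-c_n\mathcal E^\alpha\ln\mathcal E}.\tag{10}
$$

*The constants $C_n,c_n>0$ may also depend on $n$, but not on the volume.*

No spectral gap is assumed for the exterior. Physical initial states are obtained by multiplying any spin network on $I$ by a gauge-invariant ground state of $H_{\rm ext}$. The Supplemental Material shows that such a ground state exists, at every volume and coupling, in three cases:

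- all pure gauge theories;
- SU(2) with fundamental fermions of any mass;
- SU($N_c$) with an even number of massless fundamental flavors.

***U(1) lattice gauge theory.—*** We first show that exact freezing requires more than a large Casimir. Consider the pure theory (1) on a torus with $d\ge2$. Let $\mathcal T$ add $N$ units of flux to every link in direction 1. This unitary preserves Gauss's law and commutes with the plaquette terms. The operator $\Phi=\sum_{\ell\parallel1}E_\ell$ commutes with $H$, and

$$
\mathcal T^\dagger H\mathcal T=H+g^2N\Phi+\text{const}.\tag{11}
$$

Let $|0\rangle$ be the electric vacuum and let $\ell$ be a link in direction 1. By (11), the distribution of $E_\ell-N$ after a quench from $\mathcal T|0\rangle$ equals that of $E_\ell$ after a quench from $|0\rangle$, at all times. In the units of (1),

$$\mathrm{Prob}_t(E_\ell\ne N)=(d-1)\,t^2/g^4+O(t^3),$$

independently of $N$. The effective Hamiltonian of Ref. [11] gives zero for this probability whenever $N\ge\mathcal E$. Its error therefore does not vanish uniformly over sectors as $\mathcal E\to\infty$.

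We next construct many detuned patterns on the same torus. Fix integers $b,z\ge1$. Sort the links into classes $i=1,\dots,d\,2^{d-1}$ by their direction and the parities of their transverse coordinates. Give class $i$ the background flux $5z(4b)^i$. This flux is constant along straight lines, so it has no divergence.

The $\mathcal V/2$ plaquettes in the $(1,2)$ planes with $x_1+x_2$ even share no links. Add an arbitrary circulation from $\{0,\dots,z\}$ around each of them. This gives $(z+1)^{\mathcal V/2}$ distinct, positive, divergence-free integer fields $q_\ell$. On every plaquette they satisfy

$$
\sum_{i=1}^4c_i\,q_{\ell_i}\ne0\qquad\text{whenever }1\le|c_i|\le b.\tag{12}
$$

Indeed, the four links lie in different classes, so the largest background term exceeds the other three together by at least $5zb$. The circulations contribute at most $4zb$.

With $b=1$, every $\kappa=q$ is a physical detuned pattern, with or without fermions. Theorem 1 therefore gives at least $(z+1)^{\mathcal V/2}$ fragments, all with the same winding numbers. Their electric energies are integers of size at most $Cz^2N^2\mathcal V$, so exponentially many of them also share an electric energy. For $z=1$ all fields are of order $\mathcal E\asymp N$, and (4) becomes $\exp(-c\sqrt{\mathcal E}\ln\mathcal E)$.

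Exact degeneracies appear at the order $\sqrt N$ where our expansion stops. Suppose that nine link-disjoint plaquettes have the same curl $\omega>0$ of $\kappa$. Adding circulation $u$ to one of them changes $H_E$ by $2N\omega u+4u^2$. Lagrange's four-square theorem gives integers with $u_1^2+\dots+u_4^2=N\omega-8$. The circulations $-4,\pm u_1,\dots,\pm u_4$ then leave $H_E$ unchanged, and they take at most $4+4\sqrt{N\omega}$ moves.

***SU($N_c$) lattice gauge theory.—*** Let $F$ be the fundamental representation. Here too a large Casimir does not ensure detuning. In SU(3), a quark hop can change the Dynkin indices from $(u,u)$ to $(u-1,u+1)$, which changes the conventionally normalized Casimir by $1/3$ for every $u$.

To avoid such moves, choose a strictly dominant weight $\xi$ with $\langle\xi,\eta\rangle\neq0$ for all weights $\eta$ of $F$. This excludes only finitely many hyperplanes. Take $b=\max_\eta|\langle\xi,\eta\rangle|$ and $\kappa_\ell=q_\ell\,\xi$. By (12), all $(z+1)^{\mathcal V/2}$ of these patterns are detuned.

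Each of the resulting fragments contains at least $N^{\mathcal V}$ independent physical states. To see this, put the fermions in their bare vacuum, which is a singlet at each site. At a vertex, the $d$ incoming highest weights $Nq_\ell\xi-\rho$ have the same sum $\lambda$ as the $d$ outgoing ones. All their Dynkin indices are at least $N-1$.

Fix a simple root $\beta$. In two of the incoming representations, take the $\mathrm{SU}(2)_\beta$ multiplets generated by the highest-weight vectors. The other simple raising operators annihilate these multiplets. The SU(2) Clebsch–Gordan rule then shows that the incoming tensor product contains the highest weights $\lambda-i\beta$ for $0\le i\le N-1$. The same holds for the outgoing product, so there are at least $N$ singlets at every vertex.

Theorem 2 applies to the heavy flux loops whose stability was discussed in Ref. [11]. For a spin-$J$ Wilson loop of fixed length in SU(2), take $N=2J+1$ and $s=\sqrt N$. The spin on each link of the loop stays within $O(\sqrt J)$ of $J$ for a time $\exp(c\sqrt J\ln J)$, however large the surrounding lattice is.

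***Discussion.—*** KS theories have exponentially many fragments whose lifetime exceeds every power of the electric field, uniformly in the volume. In the non-Abelian theories each fragment is itself exponentially large. For these sectors, the $O(1/\mathcal E)$ estimate of Ref. [11] is replaced by a stretched-exponential bound. This also bounds the tunneling between them, a question left open there. Strong coupling is not needed, because the small parameter is the inverse field.

The results have limits:

- Theorem 1 concerns dressed states and commensurate patterns, which form a small fraction of all configurations. The exponential count is shown for $d\ge2$.
- Theorem 2 allows arbitrary labels and undressed states, but it restricts the total excitation energy of the exterior.
- We prove lower bounds on lifetimes only. The degeneracies at order $\sqrt N$ suggest that the exponent $1/2$ is optimal, but they do not prove it.
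- The constants are not uniform as $g\to0$, so we make no claim about the continuum limit.

---

# Supplemental Material

## A. Setup and Local Norms

Sections A and B give a version of the iteration of Ref. [5]. We grade operators by perturbative order, which lets us control the unbounded electric energy.

Supports are sets of sites and links. Fix $a\ge1$ so that every $V_X$ has $|X|\le a$ and $\mathrm{diam}X\le a$, and changes the labels by $\sum_\ell|p'_\ell-p_\ell|\le a$.

A *term of order* $j\ge1$ is a bounded, fermion-even, gauge-invariant operator together with an assigned support $X$. We require that $|X|\le aj$, that $\mathrm{diam}X\le aj$, and that the operator changes the labels by at most $aj$ in the same sense. Each $V_X$ has order 1.

Terms with disjoint supports commute. To the commutator of two overlapping terms we assign the union of their supports and the sum of their orders. It is then again a term. Vanishing terms are discarded.

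An *expansion* is a countable sum of terms $B=\sum_\gamma B_\gamma$, with norm

$$
\|B\|_\mu=\sup_x\sum_{\gamma:\,x\in X_\gamma}e^{\mu j_\gamma}\|B_\gamma\|,\qquad\mu\ge0.
$$

We write $B^{\le k}$ and $B^{>k}$ for its parts of order at most $k$ and above $k$. If all orders in $B$ are at least $j$, then

$$
\|B\|_\nu\le e^{-(\mu-\nu)j}\|B\|_\mu\qquad(0\le\nu\le\mu).\tag{S1}
$$

On a finite lattice, an expansion of finite norm sums to a bounded operator.

**Lemma 1.** *If $0<\sigma\le\mu$ and $\theta=4a\|S\|_\mu/\sigma\le1/2$, then*

$$
\sum_{l\ge1}\frac1{l!}\|\mathrm{ad}_S^l B\|_{\mu-\sigma}\le2\theta\|B\|_\mu .
$$

*Proof.* If $x$ lies in the support of $[S_\gamma,B_{\gamma'}]$, it lies in $X_\gamma$ or in $X_{\gamma'}$. In the first case, the weighted sum over the terms $B_{\gamma'}$ that overlap $X_\gamma$ is at most $aj_\gamma\|B\|_\mu$. The second case is symmetric. Since $je^{-\sigma j}\le1/(e\sigma)$,

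$$
\|[S,B]\|_{\mu-\sigma}\le\frac{4a}{e\sigma}\|S\|_\mu\|B\|_\mu .
$$

Apply this $l$ times, with loss $\sigma/l$ each time. Because $(l/e)^l\le l!$, the $l$th summand is at most $\theta^l\|B\|_\mu$. ∎

## B. The Iterated Schrieffer–Wolff Expansion

Fix a self-adjoint $H_0$, an integer $k\ge1$, and a class of terms closed under commutators and scalar multiples. A *splitting rule with gap $\Delta$* assigns to each Hermitian term $A$ of the class, of order at most $k$, Hermitian terms $A^{\rm d},A^{\rm o}$ and an anti-Hermitian term $S(A)$. These lie in the class, have the support and order of $A$, and satisfy

$$
A=A^{\rm d}+A^{\rm o},\quad\|A^{\rm d}\|\le\|A\|,\quad[S(A),H_0]=-A^{\rm o},\quad\|S(A)\|\le\|A\|/\Delta .\tag{S2}
$$

For orders above $k$ we set $A^{\rm d}=A$ and $S(A)=0$. The rule acts on expansions term by term.

**Lemma 2.** *Let $W$ be an expansion in Hermitian terms of the class. Suppose that $\|W\|_\mu\le w$, $\mu\ge3$, and $48akw\le\Delta$. Then there is a unitary $\mathcal U=e^{S_{k-1}}\cdots e^{S_0}$ such that*

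$$
\mathcal U(H_0+W)\mathcal U^\dagger=H_0+W^{\rm d}+Z,\qquad\|Z\|_{\mu-2}\le\frac{48aw^2}{\Delta},\qquad\sum_i\|S_i\|_{\mu-2}\le\frac{2w}\Delta .\tag{S3}
$$

*Every term of $Z$ has order at least 2, and those of order at most $k$ are of the form $A^{\rm d}$. Moreover, for any expansion $B$ and $1\le\nu\le\mu-2$,*

$$
\|\mathcal UB\,\mathcal U^\dagger\|_{\nu-1}\le2\|B\|_\nu,\qquad\|\mathcal U^\dagger B\,\mathcal U\|_{\nu-1}\le2\|B\|_\nu ,\tag{S4}
$$

*where the conjugated operators are expanded in nested commutators.*

*Proof.* Start from $D_0=0$ and $B_0=W$. Define $S_i=S(B_i)$, $D_{i+1}=D_i+B_i^{\rm d}$, and

$$
B_{i+1}=\sum_{l\ge1}\mathrm{ad}_{S_i}^l\left(\frac{D_i+B_i}{l!}-\frac{B_i^{\rm o}}{(l+1)!}\right).\tag{S5}
$$

Both $S_i$ and $[S_i,H_0]=-B_i^{\rm o}$ are bounded, so $e^{S_i}$ preserves the domain of $H_0$. Expanding the conjugation gives

$$
e^{S_i}(H_0+D_i+B_i)e^{-S_i}=H_0+D_{i+1}+B_{i+1}.
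$$

By induction, all terms of $B_i$ have order at least $i+1$.

Take $\sigma_0=1$ and $\sigma_i=1/k$ for $i\ge1$. Put $\mu_0=\mu$ and $\mu_{i+1}=\mu_i-\sigma_i$, so that $\mu_k\ge\mu-2$. Let $b_i=\|B_i\|_{\mu_i}$, and suppose that $b_l\le2^{-l}w$ for $l\le i$. Then

$$\|D_i+B_i\|_{\mu_i}\le2w,\qquad\|B^{\rm o}_i\|_{\mu_i}\le2w,\qquad\|S_i\|_{\mu_i}\le b_i/\Delta .$$

Lemma 1 applies with $\theta\le1/12$ and gives

$$
b_{i+1}\le\frac{24aw}{\Delta\sigma_i}\,b_i\le\frac{b_i}2 .
$$

This closes the induction and also gives $b_1\le24aw^2/\Delta$. Equation (S3) and the statements about orders follow with $Z=\sum_{i=1}^{k-1}B_i^{\rm d}+B_k$.

For (S4), apply Lemma 1 to each of the $k$ factors with loss $1/k$. The norm grows by a factor of at most $\prod_i(1+8ak\|S_i\|_{\mu-2})\le e^{1/3}<2$. ∎

## C. Averaging over the Emergent Charge

This step is common to both theorems. Suppose that $H_E=NQ+M+\text{const}$, where $Q$ is a sum of integer-valued functions of single labels and $M=\sum_\ell|\delta_\ell|^2$. For $\sqrt N\le s\le cN$, set

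$$
k=\Big\lfloor\frac N{8as}\Big\rfloor,\qquad\mu=\frac15\ln N .\tag{S6}
$$

Then $ak\le s/8$ and $k\le\sqrt N$. For $c$ small we also have $k\ge20$.

In each application, $\Pi_X$ will be a projector that depends only on the labels in $X$ and enforces $|\delta_\ell|\le s$ there. For mass terms, $\Pi_X=1$. We split

$$
V_X^{\rm in}=\Pi_XV_X\Pi_X,\qquad V_X^{\rm out}=V_X-V_X^{\rm in}.
$$

In both applications, the transitions of $V_X^{\rm in}$ have $\delta'-\delta=p'-p$. They therefore change $M$ by at most $2as$.

Take the class of terms of order $j$ that change $M$ by at most $2asj$. It contains the $V_X^{\rm in}$ and is closed under commutators. For a term $A$ of order at most $k$, define

$$
A^{\rm d}=\frac1{2\pi}\int_0^{2\pi}e^{i\vartheta Q}Ae^{-i\vartheta Q}\,d\vartheta .
$$

Every transition of $A^{\rm o}=A-A^{\rm d}$ changes $NQ$ by at least $N$ in absolute value, and changes $M$ by at most $N/4$. It thus changes $H_E$ by more than $N/2$.

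Choose a smooth function that equals $1/\omega$ for $|\omega|\ge1$. This function and its derivative are square integrable, so it can be written as $\int f(\tau)e^{i\tau\omega}d\tau$ with $f\in L^1(\mathbb R)$. Put

$$
S(A)=\frac2N\int f(\tau)\,e^{2i\tau H_E/N}A^{\rm o}e^{-2i\tau H_E/N}\,d\tau .
$$

This divides each matrix element of $A^{\rm o}$ by the corresponding change of electric energy. Hence $S(A)$ is anti-Hermitian, $[S(A),H_E]=-A^{\rm o}$, and $\|S(A)\|\le4\|f\|_{L^1}\|A\|/N$. Conjugation by functions of single labels preserves supports and gauge invariance, and it creates no new transitions. We have therefore obtained a splitting rule for $H_0=H_E$ with $\Delta=cN$.

Apply Lemma 2 to $W=V^{\rm in}$ with $w=CN^{1/5}$. Its hypothesis holds for large $N$, because $kw/\Delta\le CN^{-3/10}$. We obtain

$$
\mathcal U_1H\mathcal U_1^\dagger=H_E+(V^{\rm in})^{\rm d}+Z_1+\mathcal U_1V^{\rm out}\mathcal U_1^\dagger .\tag{S7}
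$$

Every term of $Z_1^{\le k}$ commutes with $Q$. Equations (S1), (S3), and (S4) give

$$
\|Z_1\|_{\mu-2}\le CN^{-3/5},\qquad\|\mathcal U_1V^{\rm out}\mathcal U_1^\dagger\|_{\mu-3}\le CN^{1/5},\qquad\sum_i\|S_i\|_0\le\frac CN .\tag{S8}
$$

## D. Application to Fragmentation: Proof of Theorem 1

**First transformation.** Take $s=\sqrt N$. To treat all patterns at once, let $N\hat\kappa_\ell$ be the point of $N\mathbb L$ nearest to $p_\ell$, with a fixed rule for ties. Put $\delta_\ell=p_\ell-N\hat\kappa_\ell$. Then $H_E=NQ+M$ with

$$
Q=\sum_\ell\big(2\langle\hat\kappa_\ell,p_\ell\rangle-N|\hat\kappa_\ell|^2\big),
$$

and each summand is an integer.

For a plaquette or hopping term, let $\Pi_X$ impose two conditions: $|\delta_\ell|\le s$ on $X$, and (3) for $\hat\kappa$ and the elementary moves of $V_X$. Distinct points of $N\mathbb L$ are at least $N>2s+a$ apart. Hence $V_X^{\rm in}$ commutes with every $\hat\kappa_\ell$, and so does every term generated from $V^{\rm in}$.

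By (3), each transition of a plaquette or hopping term $V_X^{\rm in}$ changes $Q$. It follows that $(V^{\rm in})^{\rm d}=H_M$ in (S7). The remaining $Q$-conserving interaction $Z_1^{\le k}$ is small by (S8), whatever the value of $g$.

**Second transformation.** We now use the local ground-space splitting of Ref. [19]; see also Ref. [20]. Take $H_0=H_E+H_M$, and take the class of terms that commute with $Q$ and with all $\hat\kappa_\ell$.

Let $h_x$ be the mass term at site $x$, shifted so that its lowest eigenvalue is zero. For a term $A$ with support $X$, define

$$
L_X=\sum_{\ell\in X}|\delta_\ell|^2+\sum_{x\in X}h_x ,
$$

and let $P$ project onto the kernel of $L_X$. Since $|\delta_\ell|^2$ is an integer, $L_X\ge\Delta_2P^\perp$. Here $\Delta_2>0$ is the minimum of 1 and the nonzero eigenvalues of the $h_x$. Set

$$
A^{\rm d}=PAP+P^\perp AP^\perp,\qquad S(A)=L_X^{-1}P^\perp AP-PAP^\perp L_X^{-1}.
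$$

Because $S(A)$ commutes with $Q$, we have $[S(A),H_0]=[S(A),L_X]=-A^{\rm o}$. This is a splitting rule with gap $\Delta_2$. The term $A^{\rm d}$ commutes with $P$ and with every $\hat\kappa_\ell$, and it acts trivially outside $X$. It therefore commutes with every $P_\kappa$.

Apply Lemma 2 to $W=Z_1^{\le k}$, with $\mu-2$ in place of $\mu$ and $w=CN^{-3/5}$. This is allowed for large $N$, because $kw/\Delta_2\le CN^{-1/10}$. Call the resulting unitary $\mathcal U_2$, and put $\mathcal U=\mathcal U_2\mathcal U_1$. Then $\mathcal UH\mathcal U^\dagger=H_0+Y$, where

$$
Y=W^{\rm d}+Z_2+\mathcal U_2Z_1^{>k}\mathcal U_2^\dagger+\mathcal UV^{\rm out}\mathcal U^\dagger,\qquad\|Y\|_{\mu-5}\le CN^{1/5}.\tag{S9}
$$

**Invariance of the fragments.** We claim that $Y^{\le k}$ commutes with $P_\kappa$ for every detuned $\kappa$. For the first two summands of (S9), this follows from the splitting rule. The third summand has no terms of order at most $k$.

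For the fourth summand, note that $V_X^{\rm out}$ annihilates every state with $|p_\ell-N\kappa_\ell|\le s-a$ on $X$. Indeed, such a state and its image under $V_X$ both lie in the range of $\Pi_X$. A term of order at most $k$ is a sum of products, each with exactly one factor $V_X^{\rm out}$. The factors to its right move the labels by at most $ak\le s-a$. The term therefore annihilates the range of $P_\kappa$. Being Hermitian, it commutes with $P_\kappa$.

Define

$$
H_{\rm eff}=\mathcal U^\dagger(H_0+Y^{\le k})\,\mathcal U,\qquad R=\mathcal U^\dagger Y^{>k}\,\mathcal U .
$$

The claim proves (i). All terms of $R$ have order above $k$, and (S4) gives $\|R\|_{\mu-7}\le CN^{1/5}$. By (S1),

$$
\|R\|_1\le CN^{1/5}e^{-(\mu-8)k}\le N^{-c\sqrt N}.
$$

Since $\mathrm{diam}X_\gamma\le aj_\gamma$, this proves (ii).

**Local observables.** The generators of $\mathcal U_2$ have order at least 2. By (S1) and (S3), the sum of their norms $\|\cdot\|_0$ is at most $Ce^{-2(\mu-4)}N^{-3/5}\le C/N$. The generators of $\mathcal U_1$ obey the same bound by (S8). For each generator,

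$$
\|e^SOe^{-S}-O\|\le\|[S,O]\|\le2|X_0|\,\|S\|_0 .
$$

Telescoping over the factors of $\mathcal U$ proves the first bound in (iii).

For the second bound we use the Lieb–Robinson estimate [21]. It applies to arbitrary self-adjoint on-site terms plus bounded, even, finite-range interactions, and hence to (2). For $O(t)=e^{iHt}Oe^{-iHt}$ and an even operator $B$ supported on $X$, it states that

$$
\|[O(t),B]\|\le C|X_0|\,\|B\|\min\{1,e^{v|t|-\mathrm{dist}(X_0,X)}\},
$$

with $C$ and $v$ independent of the volume. Assign each term of $R$ to a point of its support nearest to $X_0$, and sum over these points. This gives

$$\|[O(t),R]\|\le C|X_0|^2(1+|t|)^d\|R\|_0 .$$

By Duhamel's formula, the left side of (5) is at most the time integral of this quantity. This proves (5).

Finally, take $O=\mathbf 1(p_\ell\ne N\kappa_\ell)$. Under $H_{\rm eff}$, a state of the fragment keeps the form $\mathcal U^\dagger\phi$ with $O\phi=0$. Its expectation of $O$ is $\|(\mathcal UO\,\mathcal U^\dagger-O)\phi\|^2\le C/N^2$. Together with (5), this gives (6). ∎

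## E. Application to Islands: Proof of Theorem 2

We use a standard bound for the Sylvester equation. Let $A_1\ge e_1$ and $A_2\le e_2<e_1$ be self-adjoint, with $A_2$ bounded. Then

$$
A_1\Xi-\Xi A_2=B\quad\Longrightarrow\quad\|\Xi\|\le\frac{\|B\|}{e_1-e_2},\tag{S10}
$$

because $\Xi=\int_0^\infty e^{-\tau A_1}Be^{\tau A_2}d\tau$.

**Effective Hamiltonian.** Put $\kappa_\ell=0$ outside $I$ and $\delta_\ell=p_\ell-N\kappa_\ell$ on all links. Take $Q$ from (7), and let $\Pi_X$ impose only $|\delta_\ell|\le s$ on $X$. Section C then applies.

Terms whose support misses $I$ commute with $Q$, so they do not contribute to the generators. By (S5), every term of every $S_i$ and of $Z_1$ has support meeting $I$. An expansion with this property has operator norm at most $n\|\cdot\|_0$. In particular,

$$
\|\mathcal U_1-1\|\le Cn/N .\tag{S11}
$$

The interaction terms of (S7) that miss $I$ are exactly the $V_X^{\rm in}$ and $V_X^{\rm out}$ with $X\cap I=\emptyset$. They recombine into the interactions of $H_{\rm ext}$. Thus

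$$
\mathcal U_1H\mathcal U_1^\dagger=NQ+K'+R_1+R_2+\text{const},\qquad K'=K_y+T,\tag{S12}
$$

where the terms that meet $I$ are grouped as follows:

- $T$ consists of the terms of $(V^{\rm in})^{\rm d}$ and $Z_1^{\le k}$. It commutes with $Q$, and $\|T\|\le Cn$.
- $R_1$ consists of the terms of order above $k$. By (S1) and (S8), $\|R_1\|\le CnN^{1/5}e^{-(\mu-3)k}$.
- $R_2$ consists of the terms of $\mathcal U_1V^{\rm out}\mathcal U_1^\dagger$ of order at most $k$. By the argument of Section D, each of them annihilates the states with $|\delta_\ell|\le s/2$ on its support, since $s/2+ak\le s-a$.

The projector $\Pi=\mathbf 1(K'\le s^2/64)$ has finite rank and commutes with $NQ+K'$. It remains to bound $R_2\Pi$.

**Tail estimate.** We show that, for every link,

$$
\|\mathbf 1(|\delta_\ell|>s/2)\,\Pi\|\le e^{-(\mu-2)k}.\tag{S13}
$$

The argument combines a local comparison of ground energies with an exponential weight, as in Refs. [14,22].

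First, $K_y\ge|\delta_\ell|^2-C$. For $\ell\in I$ this is immediate. For $\ell\notin I$, write $H_{\rm ext}=|p_\ell|^2+H'+V'$, where $H'$ acts trivially on link $\ell$ and $\|V'\|\le C$. A product trial state gives $E_{\rm ext}\le|\rho|^2+\inf H'+C$, and the inequality follows. This step is the reason for defining $E_{\rm ext}$ without Gauss's law. Since $n\le cs^2$ with $c$ small, we obtain

$$
K'\ge|\delta_\ell|^2-s^2/64 .\tag{S14}
$$

Now define

$$
P=\mathbf 1(|\delta_\ell|>s/4),\qquad\varphi=\frac{\mu-2}{a}\min\big\{(|\delta_\ell|-s/4)_+,\ s/4\big\}.
$$

For a term $A$ of order $j$, the function $\zeta\mapsto e^{i\zeta\varphi}Ae^{-i\zeta\varphi}$ is entire of exponential type at most $(\mu-2)j$. Its norm on the real axis is $\|A\|$. The Phragmén–Lindelöf principle gives $\|e^\varphi Ae^{-\varphi}\|\le e^{(\mu-2)j}\|A\|$.

Only the interaction terms of $K'$ that contain $\ell$ can fail to commute with $\varphi$ and $P$. Therefore

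$$
e^\varphi K'e^{-\varphi}=K'+\Gamma,\qquad\|\Gamma\|+\|PK'P^\perp\|\le CN^{1/5}.
$$

Put $\Xi=Pe^\varphi\Pi$. Using $e^\varphi P^\perp=P^\perp$ and $[K',\Pi]=0$, we find

$$
(PK'P)\,\Xi-\Xi\,(K'\Pi)=-P\Gamma\,\Xi-P(K'+\Gamma)P^\perp\Pi .
$$

By (S14), $PK'P\ge3s^2/64$ on the range of $P$. Also, $K'\le s^2/64$ on the range of $\Pi$. Equation (S10) gives

$$\|\Xi\|\le CN^{1/5}s^{-2}(\|\Xi\|+1),$$

so $\|\Xi\|\le1$ for large $N$. Where $|\delta_\ell|>s/2$, we have $\varphi=(\mu-2)s/(4a)\ge(\mu-2)k$. This proves (S13).

**Proof of (a).** A term $A$ of $R_2$ of order $j$ acts on at most $aj$ links. By (S13), $\|A\Pi\|\le aj\|A\|e^{-(\mu-2)k}$. Summing with (S8), and using $n\le N$ and $k\ge20$, gives

$$
\|(R_1+R_2)\Pi\|\le CnN^{1/5}e^{-(\mu-3)k}\le N^{-k/20}\le N^{-cN/s}.
$$

Duhamel's formula applied to (S12) then yields

$$
\|(1-\Pi)\,\mathcal U_1e^{-iHt}\mathcal U_1^\dagger\,\Pi\|\le|t|N^{-cN/s}.\tag{S15}
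$$

Since $\|K'-K_y\|\le Cn$ and $s^2\ge N$, two further applications of (S10) give

$$
\|(1-\Pi)\mathbf 1(K_y\le s^2/128)\|+\|\mathbf 1(K_y>s^2)\Pi\|\le Cn/N .\tag{S16}
$$

Equations (S11), (S15), and (S16) imply (9).

**Proof of (b).** Constants may now depend on $n$. Write $p^0$ in a fixed basis of $\mathbb L$ on each link, with coordinates $z_1,\dots,z_D$, where $D=rn$. Order them so that $|z_1|$ is largest. Then $c\mathcal E\le|z_1|\le C\mathcal E$.

Dirichlet's simultaneous approximation theorem gives an integer $1\le u\le\mathcal E^{\alpha(D-1)}$ such that each $uz_i/|z_1|$ is within $\mathcal E^{-\alpha}$ of an integer. Let these integers be the coordinates of $\kappa$, and put $N=|z_1|/u$. Since $1-\alpha(D-1)=2\alpha$,

$$
c\,\mathcal E^{2\alpha}\le N\le C\mathcal E,\qquad\sum_{\ell\in I}|p_\ell^0-N\kappa_\ell|^2\le CN^2\mathcal E^{-2\alpha}.
$$

Choose $s=C_1N\mathcal E^{-\alpha}$ with $C_1$ a sufficiently large constant. Then $s^2\ge N$, and $\psi$ lies in the range of $\mathbf 1(K_y\le s^2/128)$ for $y=N\kappa$. The other hypotheses of (a) hold once $\mathcal E$ is large.

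On the subspace $K_y\le s^2$, each island label is within $2s\le C\mathcal E^{1-\alpha}$ of $p_\ell^0$. Finally, $N/s=\mathcal E^\alpha/C_1$ and $N\ge c\,\mathcal E^{2\alpha}$, so (9) implies (10). ∎

## F. Physical Initial States and the Inclusion of Matter

We show that $H_{\rm ext}$, acting on the exterior links and the fermions, has a gauge-invariant ground state in the three cases listed after Theorem 2. The argument uses the standard positivity of the fermion determinant in these theories.

Let $\mathcal G$ be a gauge transformation. By the Trotter formula, $\mathrm{Tr}(\mathcal Ge^{-\beta H_{\rm ext}})$ is a limit of integrals over link configurations $U_i$. The integrand is a product of positive heat kernels, positive plaquette weights, and one factor per flavor,

$$
\mathcal D=\mathrm{Tr}_{\rm Fock}\Big(\mathcal G\prod_ie^{-\tau\chi^\dagger h(U_i)\chi}\Big)=\det\Big(1+\mathcal G\prod_ie^{-\tau h(U_i)}\Big).
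$$

Here $\chi$ is the fermion field, $\tau$ is the Trotter step, and $h(U)$ is the one-particle Hamiltonian. The integrand is nonnegative in each case:

- Without fermions, the factor $\mathcal D$ is absent.
- For SU(2), a phase redefinition on one sublattice makes the hopping coefficients real. All matrices in the determinant are then quaternionic, so $\mathcal D\ge0$.
- For massless SU($N_c$), the antiunitary map $\chi_x\mapsto(-1)^{x_1+\dots+x_d}\chi_x^\dagger$ commutes with $\mathcal G$ and with the hopping terms. Hence $\mathcal D$ is real, and its even powers are nonnegative.

Multiply the trace by $e^{\beta E_{\rm ext}}$ and let $\beta\to\infty$. This shows that the character of the finite-dimensional ground space is nonnegative. The character is continuous and positive at the identity, so its Haar integral is positive. That integral is the number of independent gauge-invariant ground states. ∎
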